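\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tth}{\tilde{\theta}}

\title{Global Identifiability of Deep ReLU Neural Networks\\ from a Finite Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can finitely many inputs and outputs single out a ReLU network among all the networks of its architecture, and how many does it take? Bona-Pellissier, Malgouyres and Bachoc gave a rank condition that guarantees uniqueness among nearby parameters. We prove global statements, for every depth and all widths. For almost every parameter: 1/ the rank condition holds if and only if finitely many parameters, up to rescaling, fit the sample; 2/ if the parameter is determined by the function it implements, then it is determined by a finite sample. With one hidden layer, the size of this sample is linear in the number of parameters. With two hidden layers, we construct an open set of identifiable parameters for which it must be exponential in the width. The words ``almost every'' cannot be removed. In particular, deciding local identifiability for an arbitrary parameter is coNP-hard.
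\end{abstract}

\section{Introduction}

\subsection{Context and motivations}

A neural network is usually observed through finitely many queries. Given a sample $X$ of $n$ inputs and the outputs $f_\theta(X)$, one would like to know whether $\theta$ is the only parameter that explains them, up to the usual symmetries. The answer tells whether an extraction attack has found the true model, and whether a student network trained to zero error must coincide with its teacher.

Bona-Pellissier, Malgouyres and Bachoc \cite{BMB22} treat the local version of this problem, in which $\theta$ is only compared with nearby parameters. Let $D$ be the number of parameters minus the number of hidden neurons. They prove that local identifiability holds when the Jacobian of $\theta\mapsto f_\theta(X)$ has rank $D$, and they give a weaker necessary condition. They present this as a step towards global identifiability, which is the property that the applications need.

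Three questions remain. Can the gap between the two conditions be closed? Can a finite sample exclude all the distant parameters? If so, are about $D$ measurements enough, as a count of the unknowns suggests? The difficulty with distant parameters is that they form an unbounded set, and that a ReLU network can hide a bump between the points of any given sample.

\subsection{Existing work on identifiability, sample size and hardness}

\paragraph{Identifiability from the function:}
Conditions under which the whole function $f_\theta$ determines $\theta$ are given in \cite{PTS20} for shallow networks and in \cite{PL20,RK20,BBM23,GLR23} for deep ones. Grillo and Mont\'ufar \cite{GM26} prove that identifiable parameters fill a nonempty open set whenever the input and hidden widths are at least $2$. Gegenfurtner, Grillo and Mont\'ufar \cite{GGM26} describe the generic symmetries of bottleneck networks with two hidden layers. One of their mechanisms reverses the orientation of some neurons and compensates with neurons that act linearly. Our lower bound builds on this mechanism.

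\paragraph{Local identifiability from a finite sample:}
Besides \cite{BMB22}, Stock and Gribonval \cite{SG23} give a condition for the existence of a locally identifying sample. The rank of the Jacobian is studied in \cite{GLMW22,BMB24,GL24}. The last two works show that it is almost everywhere locally constant and describe the nearby solutions. It follows that the rank condition is, almost everywhere, necessary for local identifiability.

\paragraph{Global identifiability from a finite sample:}
For analytic models with $P$ parameters, $2P+1$ generic measurements suffice \cite{Son02}. Grohs and Tr\"odler \cite{GT26} obtain this bound for deep $\tanh$ networks. For ReLU, no finite sample works for all parameters at once \cite{XX25,SSDMD26}, so the sample has to depend on $\theta$. Xia and Xu \cite{XX25} construct such a sample, of size $2N_0N_1(N_1+1)$, for scalar shallow networks with $N_0$ inputs and $N_1$ neurons having distinct hyperplanes. They ask for the minimal size. For deep networks, the query algorithm of \cite{RK20} works under structural assumptions, and the guarantee of \cite{SSDMD26} is approximate, in $L^2$. We know of no earlier general result in which a finite sample excludes every other deep network of the architecture.

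\paragraph{Lower bounds and hardness:}
Hidden bumps make exact extraction exponentially costly in the worst case \cite{JCBKP20}. That argument uses specially built networks and a learner who does not know where the bump is. Our lower bound holds on an open set of identifiable networks, for samples chosen with full knowledge of $\theta$. Training is complete for the existential theory of the reals \cite{AKM21,BHJMW23}. We borrow from these works the idea of encoding equations by additions and inversions.

\subsection{Contributions}

\paragraph{1/} For almost every $\theta$, the rank condition of \cite{BMB22} holds if and only if finitely many parameters, up to rescaling, fit the sample in the \emph{whole} parameter space (Theorem \ref{thm:finite}).

\paragraph{2/} For every architecture and almost every $\theta$, identifiability from the function is equivalent to global identifiability from a finite sample (Theorem \ref{thm:global}). With \cite{GM26}, this gives an open set of parameters that are globally identifiable from one finite sample, for every architecture whose input and hidden widths are at least $2$.

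\paragraph{3/} With one hidden layer, $D+2N_1$ inputs almost always suffice (Proposition \ref{prop:few}). With two hidden layers, no polynomial bound holds: on an open set of parameters, $O(k^2)$ inputs give local identifiability, while global identifiability requires $2^k-1$ inputs (Theorem \ref{thm:exp}).

\paragraph{4/} The exceptional sets in 1/ and 2/ are unavoidable. Moreover, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time test closes the gap between the two conditions of \cite{BMB22} for all parameters (Theorem \ref{thm:hard}).

\subsection{Overview of the article}

Section \ref{sec:setting} fixes the notation and recalls the conditions of \cite{BMB22}. Section \ref{sec:generic} presents our main tool. The main results are stated in Section \ref{sec:main}, and Section \ref{sec:check} deals with the complexity of testing identifiability. The proofs are in the appendices.

\section{ReLU networks, symmetries and identifiability}\label{sec:setting}

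\subsection{ReLU networks}

We consider fully-connected networks with layers $V_0,\dots,V_L$ of sizes $N_0,\dots,N_L$, where $L\geq2$. A parameter $\theta$ consists of a weight $w_{v\to v'}$ for each pair of neurons in consecutive layers and a bias $b_v$ for each $v\notin V_0$. The preactivation $z_v(x)$ of a neuron $v\notin V_0$ is $b_v$ plus the weighted sum of the outputs of the previous layer. An input neuron outputs a coordinate of $x$, a hidden neuron outputs $\sigma(z_v)=\max(z_v,0)$, and $f_\theta(x)=(z_v(x))_{v\in V_L}$. We set
\[
H=N_1+\dots+N_{L-1},\qquad D=N_0N_1+\dots+N_{L-1}N_L+N_L ,
\]
so that $\theta$ has $D+H$ coordinates. For $j\in V_1$, we write $h_j=\{z_j=0\}$.

A \emph{pattern} is a vector $a\in\{0,1\}^H$. Replacing each $\sigma(z_v)$ by $a_vz_v$ defines the \emph{piece} $f^a_\theta(x)$. It is affine in $x$, and it is a polynomial of degree at most $L$ in $\theta$. We have $f_\theta(x)=f^a_\theta(x)$ for the pattern of $\theta$ at $x$, which is given by $a_v=1$ if and only if $z_v(x)\geq0$. The \emph{region} of $a$ is the open set of inputs with pattern $a$ at which no hidden preactivation vanishes.

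\subsection{Rescalings and permutations}

Rescaling a hidden neuron multiplies its bias and incoming weights by some $\lambda>0$ and divides its outgoing weights by $\lambda$. We write $\tth\sim\theta$ if $\tth$ is obtained from $\theta$ by rescalings, and $\tth\approx\theta$ if permutations within the hidden layers are also allowed. In both cases $f_{\tth}=f_\theta$. By a \emph{class} we mean an equivalence class of $\sim$.

A parameter is \emph{normalized} if all its hidden biases lie in $\{-1,0,1\}$. Every class contains a normalized parameter, which is unique if no hidden bias vanishes.

\subsection{Local and global identifiability}

\begin{df}
Let $X$ be a finite sample. A \emph{solution} is a parameter $\tth$ of the same architecture as $\theta$ such that $f_{\tth}(X)=f_\theta(X)$. We say that
\begin{itemize}
\item $\theta$ is \emph{locally identifiable from $X$} if every solution close enough to $\theta$ satisfies $\tth\sim\theta$;
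\item $\theta$ is \emph{globally identifiable from $X$} if every solution satisfies $\tth\approx\theta$;
\item $X$ \emph{determines $f_\theta$} if every solution satisfies $f_{\tth}=f_\theta$;
\item $\theta$ is \emph{identifiable} if $f_{\tth}=f_\theta$ implies $\tth\approx\theta$.
\end{itemize}
\end{df}

Call $(X,\theta)$ \emph{regular} if no hidden preactivation vanishes on $X$, and every hidden neuron has a nonzero incoming weight and a nonzero outgoing weight. Such pairs satisfy the standing assumption of \cite{BMB22}. For a regular pair, let $R_\Gamma$ be the rank of the Jacobian of $\theta\mapsto f_\theta(X)$. In \cite{BMB22} this rank is computed after freezing one outgoing weight per hidden neuron. This makes no difference, because the remaining directions are supplementary to the $H$ rescaling directions, which lie in the kernel. Thus $R_\Gamma\leq D$, and the sufficient condition of \cite{BMB22} reads
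\[
C_S:\qquad R_\Gamma=D .
\]

\begin{thm}[\cite{BMB22}]\label{thm:source}
If $(X,\theta)$ is regular and satisfies $C_S$, then $\theta$ is locally identifiable from $X$.
\end{thm}

The necessary condition $C_N$ of \cite{BMB22} is that either $C_S$ holds or $R_\Gamma<R_A$, where $R_A$ is the rank of an operator built from the active paths. The case $R_\Gamma<\min(R_A,D)$ is left undecided there.

\section{Generic parameters and the finite list of solutions}\label{sec:generic}

Let $\KK\subset\RR$ be a countable field, for instance the field generated by the entries of $X$.

\begin{df}
A point of $\RR^m$ is \emph{generic over $\KK$} if its coordinates are algebraically independent over $\KK$.
\end{df}

The other points lie in countably many algebraic hypersurfaces, so almost every $\theta$ is generic over $\KK$. The preactivation $z_v(x)$ is the sum of $b_v$ and a polynomial in $x$ and the other coordinates of $\theta$. Hence, if $\theta$ is generic over $\KK$, then $(X,\theta)$ is regular for every sample with entries in $\KK$, and the union of the regions is dense.

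Under $C_S$, the outputs $f_\theta(X)$ contain $D$ algebraically independent numbers. A network has only $D$ degrees of freedom up to rescaling. It must therefore use all of them to reproduce these numbers, and none is left to build a movable bump. The next proposition makes this precise. Similar transcendence arguments are classical in the rigidity theory of frameworks \cite{JJS06}. Throughout the article,
\[
M=2^{H(D+1)}L^D .
\]

\begin{prop}\label{prop:list}
Let $X$ have entries in $\KK$, let $\theta$ be generic over $\KK$, and assume $C_S$. There is a subsample $X_0$ of at most $D$ inputs which satisfies $C_S$ and whose solutions form at most $M$ classes. Each of these classes contains a parameter that is generic over $\KK$.
\end{prop}

Nothing is assumed about the solutions: a priori they may be large, be degenerate, or have other patterns than $\theta$. The proof is in Appendix \ref{app:global}.

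\section{Main results: global identifiability and the size of the sample}\label{sec:main}

\subsection{From local to global identifiability}

\begin{thm}[Global meaning of the rank condition]\label{thm:finite}
Let $X$ have entries in $\KK$ and let $\theta$ be generic over $\KK$. The following statements are equivalent.
\begin{itemize}
\item[i)] $C_S$ holds.
\item[ii)] $\theta$ is locally identifiable from $X$.
\item[iii)] The solutions form finitely many classes.
\end{itemize}
In that case there are at most $M$ classes.
\end{thm}

The equivalence of i) and ii) also follows from \cite{BMB22,BMB24}. The new statement is iii). It leads to our main positive result.

\begin{thm}[Global identifiability from a finite sample]\label{thm:global}
Let $(x^i)_{i\geq1}$ be a dense sequence of $\RR^{N_0}$ with coordinates in $\KK$, and let $\theta$ be generic over $\KK$. The following statements are equivalent.
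\begin{itemize}
\item[i)] $\theta$ is identifiable.
\item[ii)] $\theta$ is globally identifiable from some finite sample.
\item[iii)] There is a sample $X$, made of at most $D+M$ terms of the sequence, such that every parameter in a neighborhood of $\theta$ is globally identifiable from $X$.
\end{itemize}
Moreover, whether or not $\theta$ is identifiable, if some finite set of terms satisfies $C_S$, then some set of at most $D+M$ terms determines $f_\theta$.
\end{thm}

Any dense sequence can be used, by taking for $\KK$ the field generated by its coordinates. For instance, let the inputs be drawn independently from a distribution with full support. By Fubini's theorem, almost every identifiable $\theta$ is almost surely globally identifiable from the first $n$ inputs, for $n$ large enough.

When $N_0,\dots,N_{L-1}\geq2$, the identifiable parameters contain a nonempty open set \cite{GM26}, hence a point that is generic over $\QQ$. We obtain the following.

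\begin{coro}\label{coro}
If $N_0,\dots,N_{L-1}\geq2$, there exist a finite sample $X$ and a nonempty open set of parameters that are all globally identifiable from $X$.
\end{coro}

Theorem \ref{thm:global} does not extend to all parameters. This is seen on the absolute value, a standard example in this subject (see \cite{SG23}).

\begin{ex}
In the architecture $(1,2,1)$, let $f_\theta(x)=\sigma(x)+\sigma(-x)=|x|$. This function has a single kink and is constant on no half-line. So any representation in this architecture has two neurons with their kinks at $0$ and with opposite orientations, and $\theta$ is identifiable. However, $2\sigma(x)-\sigma(x+r)+r$ equals $|x|$ exactly on $[-r,\infty)$, for every $r>0$. Hence no finite sample determines $f_\theta$.
\end{ex}

\subsection{The size of the sample}

The bound $D+M$ is exponential. In the following two situations it can be much improved.

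\begin{prop}\label{prop:few}
\begin{itemize}
\item[i)] If $L=2$, almost every $\theta$ is globally identifiable from a sample of at most $D+2N_1$ inputs. If moreover $N_2=1$, at least $D$ inputs are needed whenever $(X,\theta)$ is regular.
\item[ii)] If $N_0,\dots,N_{L-1}\geq2$, there is a sample of at most $D+\log_2M=O(HD)$ inputs that determines $f_\theta$ for every $\theta$ in a nonempty open set.
\end{itemize}
\end{prop}

For scalar shallow networks, i) gives $N_1(N_0+3)+1$ inputs. For almost every $\theta$, this replaces the bound $2N_0N_1(N_1+1)$ of \cite{XX25}. Among regular samples it is optimal up to a factor $1+2/(N_0+1)$.

In view of this proposition and of the analytic case, it is natural to expect that $O(D)$ inputs, or at least polynomially many, suffice for almost every identifiable parameter. This is false as soon as there are two hidden layers.

\begin{thm}[Exponential gap between local and global identifiability]\label{thm:exp}
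Let $k\geq2$ and consider the architecture $(k+1,\,5k+2,\,2,\,1)$, for which $H=5k+4$ and $D=5k^2+17k+9$. There is a nonempty open set of parameters $\theta$ such that
\begin{itemize}
\item[i)] $\theta$ is locally identifiable from a sample of $D$ inputs;
\item[ii)] $\theta$ is globally identifiable from a finite sample;
\item[iii)] every sample that determines $f_\theta$ has at least $2^k-1$ inputs.
\end{itemize}
\end{thm}

The proof is in Appendix \ref{app:exp}. Since $\sigma(-z)=\sigma(z)-z$, reversing a first-layer neuron changes each second-layer preactivation by an affine function. This change can be cancelled on the set where the second-layer neuron is active. Elsewhere the cancellation is imperfect, and the neuron may become active on a new small set. We arrange $2^k-1$ combinations of reversals whose new sets are nonempty and pairwise disjoint. Each combination then has to be excluded by an input of its own.

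In particular, a query algorithm that recovers every network of this architecture exactly must make at least $2^k-1$ queries on each parameter of this open set.

\section{Checking the conditions numerically}\label{sec:check}

Condition $C_S$ is checked by backpropagation and a rank computation \cite{BMB22}. By Theorem \ref{thm:finite}, this test decides local identifiability for almost every $\theta$. On the remaining parameters, the solutions can be as complicated as the zeros of any quadratic system.

\begin{thm}\label{thm:hard}
Consider a system of polynomial equations of degree at most $2$, with rational coefficients, of which $0$ is a zero. One can construct in polynomial time a network with two hidden layers, scalar output and parameter $\theta$ with entries in $\{-1,0,1\}$, together with a rational sample $X$, such that $(X,\theta)$ is regular and
\[
\theta\text{ is locally identifiable from }X\quad\Longleftrightarrow\quad 0\text{ is an isolated real zero of the system.}
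\]
In particular, deciding local identifiability of regular pairs is coNP-hard.
\end{thm}

The proof is in Appendix \ref{app:hard}. It also provides regular pairs that are locally identifiable although $C_S$ fails, so Theorem \ref{thm:finite} does not extend to all regular pairs. Isolation of real zeros is known to be complete for the universal theory of the reals \cite{Sch13}, and local identifiability inherits this stronger hardness.

\section{Conclusion}

For almost every deep ReLU network, a finite sample can identify the parameters whenever the whole function can, and the rank condition characterizes the samples that leave finitely many candidates. Excluding these last candidates is cheap with one hidden layer and can be exponentially expensive with two.

We have not determined the exact rate. Up to a null set of parameters, the worst-case number of inputs is at most $2^{O(HD)}$, and it is at least $2^{\Omega(H)}$ for the architectures of Theorem \ref{thm:exp}. We do not know whether $2^{O(H)}$ inputs always suffice. Our results also concern exact outputs only, and their stability under noise remains to be studied.

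\appendix

\section{Algebraic tools}

We use three classical facts.

\begin{itemize}
\item[(A1)] \emph{Jacobian criterion.} Let $g$ be a polynomial map with coefficients in $\KK$, and let $\tau$ be generic over $\KK$. The rank of the Jacobian of $g$ is maximal at $\tau$, and it equals the transcendence degree of $\KK(g(\tau))$ over $\KK$.
\item[(A2)] \emph{B\'ezout's inequality.} A system of $D$ polynomial equations of degree at most $L$ in $D$ unknowns has at most $L^D$ solutions at which its Jacobian is invertible.
\item[(A3)] \emph{Tarski--Seidenberg theorem} \cite{BCR98}. A subset of $\RR^m$ defined by a first-order formula with coefficients in $\KK$ is described by finitely many sign conditions on polynomials with coefficients in $\KK$.
\end{itemize}

We call the sets in (A3) \emph{definable over $\KK$}. If such a set contains a point that is generic over $\KK$, it contains a neighborhood of this point, because nonzero polynomials over $\KK$ keep their signs there. If it is finite, its points have coordinates algebraic over $\KK$, as one sees by projecting onto each axis. The graph of $(\theta,x)\mapsto f_\theta(x)$ and the relations $\sim$ and $\approx$ are definable over $\QQ$.

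By (A1), if $X$ has entries in $\KK$ and $\theta$ is generic over $\KK$, then
\begin{equation}\label{eq:trdeg}
R_\Gamma=\text{the transcendence degree of }\KK(f_\theta(X))\text{ over }\KK .
\end{equation}

\section{Conditions of global identifiability}\label{app:global}

For a normalized parameter, we denote by $\tau\in\RR^D$ the vector of its weights and output biases.

\begin{proof}[Proof of Proposition \ref{prop:list}]
By \eqref{eq:trdeg}, some $D$ entries $y=(y_1,\dots,y_D)$ of $f_\theta(X)$ are algebraically independent over $\KK$. They involve at most $D$ inputs, which form $X_0$. By \eqref{eq:trdeg} again, $X_0$ satisfies $C_S$.

Let $\tth$ be any normalized solution for $X_0$, with vector $\tilde\tau$. We have $y=g(\tilde\tau)$, where $g:\RR^D\to\RR^D$ is a polynomial map over $\KK$ of degree at most $L$. This map depends only on the hidden biases of $\tth$ and on its patterns at the points of $X_0$. Since $\KK(y)\subset\KK(\tilde\tau)$, the $D$ coordinates of $\tilde\tau$ are algebraically independent over $\KK$. In particular, none of them is rational.

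Suppose that $\tilde b_v=0$ for a hidden neuron $v$. We can rescale $v$ so that one of its incoming weights becomes $\pm1$. This gives a normalized solution with a rational weight, which we have just excluded. So all the hidden biases are $\pm1$, and there are at most $2^H2^{HD}$ possible maps $g$. By (A1), the Jacobian of $g$ is invertible at $\tilde\tau$. By (A2), each $g$ accounts for at most $L^D$ normalized solutions. Hence there are at most $M$ classes.

Finally, rescale $\tth$ by positive factors $\lambda=(\lambda_v)$ that are generic over $\KK(\tilde\tau)$. The new hidden biases are $\pm\lambda_v$, so the $D+H$ new coordinates generate the field $\KK(\tilde\tau,\lambda)$. This field has transcendence degree $D+H$ over $\KK$, so the new parameter is generic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Statement i) implies ii) by Theorem \ref{thm:source}. It implies iii), with the bound $M$, by Proposition \ref{prop:list}.

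Suppose that $R_\Gamma<D$. Near $\theta$, the map $\tth\mapsto f_{\tth}(X)$ is polynomial, and its rank is maximal at $\theta$ by (A1). The rank is thus constant near $\theta$, and the nearby solutions form a manifold of dimension $D+H-R_\Gamma>H$. A class is a smooth image of $(0,\infty)^H$, so finitely many classes cannot cover any neighborhood of $\theta$ in this manifold. Both ii) and iii) fail.
\end{proof}

\begin{lem}\label{lem:rank}
In the setting of Theorem \ref{thm:global}, if $\theta$ is identifiable, then some finite set of terms of the sequence satisfies $C_S$.
\end{lem}

\begin{proof}
Let $\KK'$ be the field generated over $\KK$ by the coordinates of all the $f_\theta(x^i)$. Each nonempty region of $\theta$ contains $N_0+1$ affinely independent terms of the sequence. The corresponding piece therefore has its coefficients in $\KK'$.

Fix an output coordinate, and let $\ell_1,\dots,\ell_r$ be the distinct affine functions given by this coordinate of these pieces. At every input, this coordinate of $f_\theta$ equals one of the $\ell_p$. On an open cell of the arrangement of the hyperplanes $\{\ell_p=\ell_q\}$, the $\ell_p$ take distinct values. By continuity and connectedness, the coordinate equals a single $\ell_p$ on the whole cell. These cells are definable over $\KK'$ and their union is dense. Hence the set
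\[
\{\tth\text{ normalized},\ f_{\tth}=f_\theta\}
\]
is definable over $\KK'$. It is finite, because $\theta$ is identifiable and has no zero bias.

So the vector $\tau$ of the normalized parameter in the class of $\theta$ is algebraic over $\KK'$. Together with the $H$ hidden biases of $\theta$, this vector generates $\KK(\theta)$, so it is generic over $\KK$. Thus $\KK'$ has transcendence degree at least $D$ over $\KK$. Some $D$ of its generators are algebraically independent, and we conclude with \eqref{eq:trdeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We begin with the last assertion. Proposition \ref{prop:list} gives a sample $X_0$ of at most $D$ terms whose solutions implement at most $M$ functions. Each of these functions, other than $f_\theta$, differs from $f_\theta$ on a nonempty open set, hence at some term of the sequence. Adding one such term for each function yields a sample $X$ of at most $D+M$ terms that determines $f_\theta$.

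Assume i). By Lemma \ref{lem:rank}, the previous paragraph applies, and $\theta$ is globally identifiable from $X$. The set of parameters that are globally identifiable from $X$ is definable over $\KK$ and contains the generic point $\theta$. It therefore contains a neighborhood of $\theta$, which is iii). The implications iii) $\Rightarrow$ ii) $\Rightarrow$ i) are immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:few}]
We take $\KK=\QQ$ and use the rational points as the dense sequence.

i) Let $\theta$ be generic. We first recall why it is identifiable (see \cite{PTS20}). The function $f_\theta$ has kinks along $N_1$ distinct hyperplanes. If $f_{\tth}=f_\theta$, then $\tth$ has the same hyperplanes and the same gradient jumps. Up to $\approx$ and the output biases, it is obtained by reversing a set $F$ of neurons. This subtracts $\sum_{j\in F}w_{j\to\bullet}\,w_{\bullet\to j}^T$ from the Jacobian in $x$, where $w_{j\to\bullet}$ and $w_{\bullet\to j}$ are the vectors of outgoing and incoming weights. By genericity this matrix is nonzero unless $F=\emptyset$.

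Lemma \ref{lem:rank} and Proposition \ref{prop:list} now give $X_0$ and a finite list of classes. For each $j\in V_1$, choose a ball centered on $h_j$ that meets no other first-layer hyperplane of any member of the list. Every function of the list is affine on each of the two open half-balls. In each half-ball, choose an input at which $f_\theta$ differs from every function of the list that does not coincide with it on that half-ball.

A solution for $X_0$ and these $2N_1$ inputs coincides with $f_\theta$ on the $N_1$ balls. It has only $N_1$ neurons, so it has the same hyperplanes and gradient jumps as $\theta$. Its difference with $f_\theta$ is then affine and vanishes on a ball, so it is zero.

For the lower bound, let $o$ be the output neuron and let $(X,\theta)$ be regular. Near $\theta$, the vector $f_\theta(X)$ is a linear function of the $D$ quantities $w_{j\to o}w_{\bullet\to j}$, $w_{j\to o}b_j$ and $b_o$. These can be varied freely and are invariant under rescaling. With fewer than $D$ inputs, this linear function has a nontrivial kernel, which gives infinitely many classes of solutions.

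ii) By \cite{GM26} there is a generic identifiable $\theta$. Take $X_0$ and the list of at most $M$ functions as above. As long as two functions remain, choose a rational input where they differ, and keep only the functions taking the least frequent of the values that occur there. At least half of the functions are discarded at each step. After at most $\log_2M$ steps a single function remains, and it is determined by $X_0$ and the chosen inputs. By Proposition \ref{prop:list} it is implemented by a generic parameter. The set of parameters whose function is determined by this sample is definable over $\QQ$, so it contains a neighborhood of that parameter.
\end{proof}

\section{The exponential lower bound}\label{app:exp}

We write the input as $x=(t,s)\in\RR\times\RR^k$. We split the first hidden layer into sets $J$, $J'$ and $G$ of sizes $k+1$, $k+1$ and $3k$, and we distinguish a subset $G_0=\{v_1,\dots,v_k\}$ of $G$. The second hidden layer is $\{u,u'\}$, and
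\[
f_\theta=b+c\,\sigma(z_u)+c'\sigma(z_{u'}).
\]
We set
\[
\Omega=\{z_u>0\},\qquad \cC=\{z_j>0\text{ for all }j\in J\},
\]
and we define $\Omega'$ and $\cC'$ in the same way from $u'$ and $J'$. For $F\subset G_0$, let
\[
Q_F=\{(t,s):\ s_i>0\text{ if }v_i\in F,\ \ s_i<0\text{ if }v_i\notin F\}.
\]
These $2^k$ open sets are pairwise disjoint.

\subsection{Reversing neurons}

Suppose that the gradients of the $z_j$, $j\in J$, are linearly independent, and likewise for $J'$. For $v\in G$, we can write uniquely $z_v=\kappa_v+\sum_{j\in J}\kappa_{vj}z_j$. For $F\subset G$, we define a parameter $\theta^F$ as follows:
\begin{itemize}
\item for $v\in F$, replace $z_v$ by $-z_v$;
\item add $\sum_{v\in F}w_{v\to u}\kappa_v$ to $b_u$, and add $\sum_{v\in F}w_{v\to u}\kappa_{vj}$ to $w_{j\to u}$ for each $j\in J$;
\item make the corresponding changes for $u'$, using $J'$ in place of $J$.
\end{itemize}
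The parameter $\theta^F$ depends continuously on $\theta$. We denote its second-layer preactivations by $z_u^F$ and $z_{u'}^F$. Since $\sigma(-z)-\sigma(z)=-z$, we have
\begin{equation}\label{eq:flip}
z_u^F-z_u=\sum_{v\in F}w_{v\to u}\Big(\kappa_v+\sum_{j\in J}\kappa_{vj}\sigma(z_j)-z_v\Big).
\end{equation}
In particular $z_u^F=z_u$ on $\cC$. Likewise $z_{u'}^F=z_{u'}$ on $\cC'$.

\begin{lem}\label{lem:open}
There exist disjoint bounded open sets $\Pi,\Pi'\subset\RR^{k+1}$ and a nonempty open set $\cO$ of parameters on which $c>0>c'$, the above independence holds, and:
\begin{itemize}
\item[(P1)] $\{z_u\geq0\}\subset\Pi\subset\cC$;
\item[(P2)] $\{z_u^F\geq0\}\subset\Pi\cup Q_F$ for every nonempty $F\subset G_0$;
\item[(P3)] for every $j\in V_1\setminus J$, the set $h_j$ is a hyperplane that meets $\Omega$;
\item[(P4)] for every nonempty $F\subset G$, there is $x_F\in\Pi'$ such that $z_u^F(x_F)>0$.
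\end{itemize}
Properties (P1)--(P3) also hold with $u',J',\Pi',\cC',\Omega'$ in place of $u,J,\Pi,\cC,\Omega$.
\end{lem}

\begin{proof}
We construct one parameter with these properties and then perturb it.

\emph{The parameter.} Let
\[
\delta=\frac1{8k},\qquad \beta=\frac\delta8,\qquad A=4k,\qquad T=\frac2\beta\Big(k+\frac\delta2-\frac14\Big)>4 .
\]
The first-layer preactivations are, with $i$ ranging over $\{1,\dots,k\}$,
\[
J:\ t,\ \ t+s_i;\qquad\quad J':\ T-t,\ \ T-t+s_i;\qquad\quad G:\ -s_i,\ \ s_i-1-\delta,\ \ -s_i-1 .
\]
The neuron $v_i$ is the one with preactivation $-s_i$. For $r\in\RR$, we define
\begin{align*}
g(t,r)&=\sigma(t+r)-\sigma(t),\\
p(r)&=A\,\sigma(r-1-\delta)+2A\,\sigma(-r-1),\\
\ell(t)&=\ell_0-\tfrac\beta2\sigma(t)-\beta\,\sigma(T-t),
\end{align*}
where the constant $\ell_0$ is chosen so that $\ell(0)=-k-\delta/2$. By the choice of $T$,
\[
\ell(t)=-k-\tfrac\delta2+\beta t\quad\text{for }t\leq0,\qquad\quad \ell(t)=-\tfrac14-\tfrac\beta2|t-T|\quad\text{for }t\geq0 .
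\]
We take $b=0$, $c=1$, $c'=-1$ and
\[
z_u(t,s)=\ell(t)+\sum_{i=1}^k\Big(\sigma(-s_i)+\tfrac12g(t,s_i)-p(s_i)\Big),\qquad z_{u'}(t,s)=z_u(T-t,s).
\]
Both are affine combinations of the outputs of the first layer. Finally, let
\[
\Pi=\{|t-T|<T/2,\ \|s\|_\infty<2\},\qquad \Pi'=\{|t|<T/2,\ \|s\|_\infty<2\}.
\]
The closure of $\Pi$ is contained in $\cC$. The map $t\mapsto T-t$ exchanges the primed and unprimed objects and preserves $G$ and each $Q_F$. It is therefore enough to treat $u$.

\emph{A formula for $z_u^F$.} The three neurons of $G$ with index $i$ have preactivations $\pm s_i$ plus a constant, and $s_i=(t+s_i)-t$. So \eqref{eq:flip} gives
\[
z_u^F=z_u+\sum_i\gamma_i\big(s_i-g(t,s_i)\big),
\]
where these three neurons contribute respectively $1$, $A$ and $-2A$ to $\gamma_i$ when they belong to $F$. Thus $\gamma_i$ is an integer, and it is zero only if none of the three belongs to $F$.

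We have $r-g(t,r)=\mu r$ for some $\mu=\mu(t,r)\in[0,1]$, where we can take $\mu=0$ if $t\geq2$ and $|r|\leq2$, and $\mu=1$ if $t\leq-2$ and $|r|\leq2$. Using $\sigma(-r)=(|r|-r)/2$, we obtain
\[
z_u^F(t,s)=\ell(t)+\sum_i q_i,\qquad q_i=\tfrac12|s_i|+\big(\gamma_i-\tfrac12\big)\,\mu(t,s_i)\,s_i-p(s_i).
\]

\emph{Properties (P1) and (P2).} Let $F\subset G_0$, possibly empty, so that $\gamma_i\in\{0,1\}$. Then $q_i\leq|s_i|-p(s_i)$, and the following bounds hold:
\begin{itemize}
\item[(a)] $q_i\leq(1+\delta)/2$ if $\mu(t,s_i)=0$ or $(\gamma_i-\frac12)s_i\leq0$;
\item[(b)] $q_i\leq1+\delta$ in all cases, and $q_i\leq1$ if $\gamma_i=0$;
\item[(c)] $q_i\leq2-A(1-\delta)=\frac52-4k$ if $|s_i|\geq2$.
\end{itemize}
Suppose that $z_u^F(t,s)\geq0$. Since $\ell<0$, (b) and (c) give $\|s\|_\infty<2$.

If $t\geq2$, (a) gives $\sum_iq_i\leq\frac k2+\frac1{16}$. Since $\ell(t)<-\frac k2-\frac18$ whenever $|t-T|\geq T/2$, we get $(t,s)\in\Pi$.

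If $t<2$, then $\ell(t)\leq-k-\frac\delta2+\beta<-k$, so $\sum_iq_i>k$. By (b), this is impossible when $F=\emptyset$. It also forces $(t,s)\in Q_F$, for otherwise (a) and (b) would give $\sum_iq_i\leq(k-\frac12)(1+\delta)<k$.

\emph{Property (P3).} Let $e_1,\dots,e_k$ be the canonical basis of $\RR^k$. We have $z_u\geq\frac14$ at the points $(T,-e_i)$ and $(T,(1+\delta)e_i)$. As $k\geq2$, each hyperplane of $J'\cup G$ contains one of these points.

\emph{Property (P4).} Let $F\subset G$ be nonempty. Take $x_F=(-2,s)$, with $s_i=1+\delta$ if $\gamma_i>0$ and $s_i=-1$ otherwise. Then $x_F\in\Pi'$, and $q_i$ equals $\gamma_i(1+\delta)$ in the first case and $1-\gamma_i$ in the second. All the $q_i$ are at least $1$, and one of them is at least $1+\delta$. Hence
\[
z_u^F(x_F)\geq\ell(-2)+k+\delta=\delta/4>0 .
\]

\emph{Perturbation.} For $F\subset G_0$, the function $z_u^F$ is bounded above by $c_1-c_2\|x\|$ for some constants $c_1,c_2>0$. It is negative on the closed set $\RR^{k+1}\setminus(\Pi\cup Q_F)$, and on $\RR^{k+1}\setminus\Pi$ if $F=\emptyset$. On that set it is therefore at most $-c_3(1+\|x\|)$ for some $c_3>0$. A small enough perturbation of $\theta$ changes $z_u^F(x)$ by less than $c_3(1+\|x\|)$ at every $x$, so the negativity persists. The other conditions are strict inequalities on compact sets, or at points that can be moved continuously with the hyperplanes. They persist as well.
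\end{proof}

\begin{lem}\label{lem:rivals}
Let $\theta\in\cO$. For every nonempty $F\subset G$, we have $f_{\theta^F}\neq f_\theta$. For every nonempty $F\subset G_0$, we have $f_{\theta^F}=f_\theta$ outside $Q_F$.
\end{lem}

\begin{proof}
The point $x_F$ lies in $\Pi'\subset\cC'$, so $z_{u'}^F(x_F)=z_{u'}(x_F)$. It lies outside $\Pi$, so $z_u(x_F)<0<z_u^F(x_F)$. This proves the first claim.

Now let $F\subset G_0$ and $x\notin Q_F$. If $x\in\Pi$, then $z_u^F(x)=z_u(x)$. Otherwise both are negative, by (P1) and (P2). In both cases $\sigma(z_u^F(x))=\sigma(z_u(x))$. The same holds for $u'$.
\end{proof}

\subsection{Identifiability}

In this subsection, $\theta\in\cO$ is generic over $\QQ$. Its weights are nonzero and its hyperplanes $h_j$ are pairwise distinct. By (P1), the open set $Z=\{z_u<0,\ z_{u'}<0\}$ contains the complement of a ball, and $f_\theta=b$ on $Z$.

\begin{lem}\label{lem:fullrank}
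Some sample of $D$ rational inputs satisfies $C_S$.
\end{lem}

\begin{proof}
Let $\dot\theta$ be a direction in which the derivative of $f_\theta(x)$ vanishes for every rational $x$. This derivative is affine in $x$ on each region, so it vanishes on all the regions. It is enough to show that $\dot\theta$ is a combination of the $H$ rescaling directions. The gradients of the $f_\theta(x)$ with respect to $\theta$ then span a space of dimension $D$, from which we extract a basis.

After subtracting rescaling directions, we have $\dot c=\dot c'=0$. Looking at $Z$ gives $\dot b=0$. Each region contained in $\Omega$, with pattern $a$, gives an identity between affine functions:
\begin{equation}\label{eq:tangent}
\dot b_u+\sum_{j\in V_1}a_j\big(\dot w_{j\to u}z_j+w_{j\to u}\dot z_j\big)=0 .
\end{equation}
For $j\notin J$, (P3) provides two such regions whose patterns differ only at $j$. Hence $\dot w_{j\to u}z_j+w_{j\to u}\dot z_j=0$, and $\dot z_j$ is a multiple of $z_j$. The same argument with $u'$ covers $j\in J$.

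After subtracting first-layer rescaling directions, all the $\dot z_j$ vanish. Then $\dot w_{j\to u}=0$ for $j\notin J$, and \eqref{eq:tangent} becomes $\dot b_u+\sum_{j\in J}\dot w_{j\to u}z_j=0$. All these coefficients vanish, by the independence of the gradients. The same holds for $u'$, so $\dot\theta=0$.
\end{proof}

\begin{lem}\label{lem:ident}
The parameter $\theta$ is identifiable.
\end{lem}

\begin{proof}
Let $f_{\tth}=f_\theta$, and write $f_{\tth}=\tilde b+\tilde c\,\sigma(\tilde z_u)+\tilde c'\sigma(\tilde z_{u'})$. By Lemma \ref{lem:fullrank} and Proposition \ref{prop:list}, only finitely many classes implement $f_\theta$, and we may assume that $\tth$ is generic over $\QQ$.

The constant term of the piece $f^a_{\tth}$ is
\[
\tilde b+a_u\tilde c\Big(\tilde b_u+\sum_ja_j\tilde w_{j\to u}\tilde b_j\Big)+a_{u'}\tilde c'\Big(\tilde b_{u'}+\sum_ja_j\tilde w_{j\to u'}\tilde b_j\Big).
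\]
Distinct monomials in $\tth$ are linearly independent over $\QQ$, which has the following consequence.
\begin{itemize}
\item[($*$)] Two patterns of $\tth$ with the same piece have the same pair $(a_u,a_{u'})$. If this pair is not $(0,0)$, the two patterns are equal.
\end{itemize}

\emph{Step 1: the second layer of $\tth$ is inactive on $Z$.} All the regions of $\tth$ that meet $Z$ have the same piece. They do not all have the same pattern, because every first-layer preactivation takes both signs on $Z$. By ($*$), we get $\tilde z_u\leq0$ and $\tilde z_{u'}\leq0$ on $\overline Z$, and $\tilde b=b$.

Now $f_\theta>b$ on $\Omega$ and $f_\theta<b$ on $\Omega'$. After exchanging the two second-layer neurons of $\tth$ if necessary, we have $\tilde c>0>\tilde c'$, with $\tilde z_u>0$ on $\Omega$ and $\tilde z_{u'}>0$ on $\Omega'$.

\emph{Step 2: $\tth$ has the same first-layer hyperplanes as $\theta$.} Fix $j\in V_1\setminus J$. Let $\KK_1$ be the field generated by the first-layer parameters of $\theta$. Since $b_u$ is transcendental over the field generated by the other parameters, $z_u$ does not vanish at any point with coordinates in $\KK_1$. Such points are dense in $h_j$. By (P1) and (P3), we can join two of them by a segment of $h_j$ that lies in no other hyperplane $h_i$, with $z_u>0$ at one end and $z_u<0$ at the other.

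This segment crosses the other hyperplanes at points with coordinates in $\KK_1$, and $z_u$ is affine between two crossings. So $z_u$ changes sign along the segment at a point that lies on no other hyperplane. Let $U\subset\Pi$ be a ball around this point that meets no other hyperplane, and let $U_+$ and $U_-$ be the two components of $U\setminus h_j$. On each of them, $z_u$ is affine and takes both signs. Let $R_\pm=U_\pm\cap\Omega$.

The function $f_\theta$ is affine on $R_+$, and $\tilde z_u>0$ there. By ($*$), a single region of $\tth$ meets $R_+$, so $\tilde z_u$ and $\tilde z_{u'}$ are affine on $R_+$. Suppose that $u'$ is active in this region. The set $U_+\cap\{z_u=0\}$ is an open piece of a hyperplane and lies in $\overline{R_+}\cap\overline Z$. By Step 1, both affine functions vanish on it, so they are nonconstant and proportional. Their ratio is determined by their gradients, which do not involve $\tilde b_u$. Comparing the constant terms then expresses $\tilde b_u$ as a rational function of the other coordinates of $\tth$. This contradicts genericity.

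So $u'$ is inactive on $R_+$, and likewise on $R_-$. Hence
\begin{equation}\label{eq:match}
\tilde c\,\tilde z_u=c\,z_u\quad\text{on }R_+\cup R_- .
\end{equation}
The right-hand side has a kink along the nonempty set $h_j\cap U\cap\Omega$. Therefore $h_j$ is a first-layer hyperplane of $\tth$. The same argument with $u'$ applies to every $j\notin J'$. This accounts for all the $N_1$ hyperplanes of $\tth$.

\emph{Step 3: $\tth\approx\theta^F$ for some $F\subset G$.} We now permute and rescale $\tth$ so that $\tilde c=c$, $\tilde c'=c'$, and $\tilde z_j=\pm z_j$ for all $j\in V_1$. Let $F$ be the set of neurons with a minus sign. The functions $\sigma(z_j)$ and $\sigma(-z_j)$ have the same kink, so \eqref{eq:match} gives $\tilde w_{j\to u}=w_{j\to u}$ for all $j\notin J$. It follows that $\tilde z_u-z_u$ is affine on $\cC$. It vanishes on the open set $R_+\subset\cC$, so $\tilde z_u=z_u$ on $\cC$. Likewise $\tilde z_{u'}=z_{u'}$ on $\cC'$.

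The equality $f_{\tth}=f_\theta$ now shows that $\tilde z_u\leq0$ on $\Omega'$. The open set $\{\tilde z_u>0\}$ thus avoids $Z\cup\Omega'$. Since $\{z_{u'}=0\}$ has empty interior, this open set is contained in $\{z_u\geq0\}\subset\cC$.

Suppose that some $j\in J$ belongs to $F$. The neuron $j$ of $\tth$ then outputs $0$ on $\cC$. Decreasing $\tilde w_{j\to u}$ leaves $\tilde z_u$ unchanged on $\cC$ and keeps it nonpositive elsewhere, so it does not change the function. The parameters obtained in this way have the same nonzero hidden biases, so they lie in distinct classes. This contradicts the finiteness of the number of classes. Hence $F\cap J=\emptyset$, and likewise $F\cap J'=\emptyset$.

So $F\subset G$. The parameters $\tth$ and $\theta^F$ have the same first layer, the same weights $w_{j\to u}$ for $j\notin J$, and the same preactivation of $u$ on $\cC$. By the independence of the gradients, they also have the same $b_u$ and the same $w_{j\to u}$ for $j\in J$. The same holds for $u'$. Thus $\tth=\theta^F$, and Lemma \ref{lem:rivals} forces $F=\emptyset$.
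\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Choose $\theta_0\in\cO$ generic over $\QQ$. Regularity and $C_S$ are open conditions, so Lemma \ref{lem:fullrank} and Theorem \ref{thm:source} give i) near $\theta_0$. Lemma \ref{lem:ident} and Theorem \ref{thm:global} give ii) near $\theta_0$. By Lemma \ref{lem:rivals}, for any $\theta\in\cO$, a sample that determines $f_\theta$ must meet $Q_F$ for every nonempty $F\subset G_0$. These $2^k-1$ sets are disjoint, which gives iii).
\end{proof}

\section{Checking the conditions numerically}\label{app:hard}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We introduce a new unknown for each sum of two unknowns, which lets us write every product in terms of squares. We may thus assume that the system reads
\begin{equation}\label{eq:system}
\sum_{k=1}^m\big(\alpha_{ek}\,p_k+\beta_{ek}\,p_k^2\big)=0,\qquad e=1,\dots,r .
\end{equation}

\emph{The network.} Let $I=\{0\}\cup\{k^+,k^-:1\leq k\leq m\}$ and $\bar I=I\cup\{k^\circ:1\leq k\leq m\}$. The input is $(x,y)\in\RR^{\bar I}\times\RR^I$. The first hidden layer has a neuron $*$ and a neuron $i$ for each $i\in I$. The second has a neuron $u_i$ for each $i\in I$. We define $\theta$ by
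\[
z_*=\sum_{i\in\bar I}x_i,\qquad z_i=y_i,\qquad z_{u_i}=1-\sigma(z_i)+\sigma(z_*),\qquad f_\theta=\sum_{i\in I}\sigma(z_{u_i}).
\]
No preactivation vanishes at the inputs chosen below. So the pair $(X,\theta)$ is regular, and nearby parameters have the same patterns as $\theta$ on $X$.

Let $\Sigma$ be the set of parameters $\tth$ whose output weights equal $1$ and which satisfy $\tilde w_{*\to u_0}=1$ and $\tilde w_{i\to u_i}=-1$ for all $i\in I$. Every parameter close to $\theta$ is a rescaling of a unique element of $\Sigma$, which depends on it continuously. Hence $\theta$ is locally identifiable if and only if it is isolated among the solutions in $\Sigma$. Let $\tth\in\Sigma$ be close to $\theta$.

\emph{First part of the sample.} Within $\{z_*<0\}$, consider the open set where all the $y_i$ exceed $1$. For each $i\in I$, consider also the two open sets where $0<y_i<1$, respectively $y_i<0$, and the other coordinates of $y$ exceed $1$. Take $N_0+1$ affinely independent inputs in each of these sets.

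Fitting these inputs amounts to the equality of the corresponding pieces of $\tth$ and $\theta$. This means that the output bias is zero and that, for each $i\in I$,
\[
\tilde b_{u_i}+\sum_{i'\in I}\tilde w_{i'\to u_i}\tilde z_{i'}=1-y_i,\qquad\quad \tilde b_{u_i}+\sum_{i'\in I\setminus\{i\}}\tilde w_{i'\to u_i}\tilde z_{i'}=1 .
\]
Subtracting gives $\tilde z_i=y_i$ for all $i$. Then $\tilde b_{u_i}=1$, and $\tilde w_{i'\to u_i}=0$ for $i'\neq i$. So this part of the sample is fitted exactly when $\tth$ agrees with $\theta$ outside the neuron $*$. The remaining unknowns are the weights $w_i=\tilde w_{*\to u_i}$, with $w_0=1$, and the coefficients of
\[
\tilde z_*=\omega\cdot x+\omega'\cdot y+\omega'' .
\]

\emph{Second part of the sample.} For $I'\subset I$, let $y^{I'}$ have coordinates $1/2$ on $I'$ and $3$ elsewhere. Suppose that $0<z_*(x)<2$. At the input $(x,y^{I'})$, the active second-layer neurons are the $u_i$ with $i\in I'$. Fitting this input means that
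\[
\Big(\sum_{i\in I'}w_i\Big)\,\tilde z_*(x,y^{I'})=|I'|\,z_*(x).
\]
For $I'=\{0\}$ this reads $\tilde z_*=z_*$ at that input, and it still does if one coordinate of $y$ is increased by $1/4$. Denoting canonical basis vectors by $e_i$, we add the following inputs.
\begin{itemize}
\item The inputs $(e_0,y^{\{0\}})$, $(e_0/2,y^{\{0\}})$ and $(e_0,y^{\{0\}}+e_i/4)$ for $i\in I$. They impose $\omega_0=1$, $\omega'=0$ and $\omega''=0$.
\item Inputs $(e_0+\xi,y^{\{0\}})$ with $\|\xi\|_1<1$. Each of them imposes $\sum_i\xi_i(\omega_i-1)=0$. We use them to impose $\omega_{k^+}+\omega_{k^-}=2$ for each $k$, and
\begin{equation}\label{eq:linear}
\sum_k\Big(\alpha_{ek}(\omega_{k^+}-1)-\beta_{ek}(\omega_{k^\circ}-1)\Big)=0\quad\text{for each }e .
\end{equation}
\item The inputs $(e_{k^\pm},y^{\{k^\pm\}})$, which impose $w_{k^\pm}\,\omega_{k^\pm}=1$.
\item The inputs $(e_{k^\circ},y^{\{k^+,k^-\}})$, which impose $(w_{k^+}+w_{k^-})\,\omega_{k^\circ}=2$.
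\end{itemize}
Set $p_k=\omega_{k^+}-1$. The constraints other than \eqref{eq:linear} say exactly that
\[
\omega_{k^\pm}=1\pm p_k,\qquad w_{k^\pm}=\frac1{1\pm p_k},\qquad \omega_{k^\circ}=1-p_k^2 ,
\]
together with $\omega_0=1$, $\omega'=0$ and $\omega''=0$. Then \eqref{eq:linear} becomes \eqref{eq:system}. The solutions in $\Sigma$ near $\theta$ are thus homeomorphic to the zeros of \eqref{eq:system} near $0$, and the equivalence follows. The construction has polynomial size.

\emph{Consequences.} Given integers $n_1,\dots,n_m$, consider the homogeneous system
\[
\sum_kn_kp_k=0,\qquad p_k^2=p_1^2\quad(2\leq k\leq m).
\]
The origin is a non-isolated zero if and only if $\sum_k\pm n_k=0$ for some choice of signs. This is the NP-complete \textsc{Partition} problem \cite{Kar72}, so local identifiability is coNP-hard. Finally, for the single equation $p_1^2=0$, the parameter $\theta$ is locally identifiable. The direction in $\Sigma$ along which $p_1$ varies lies in the kernel of the Jacobian, so $C_S$ fails.
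\end{proof}

\end{document}
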